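\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Ep}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Span}{\operatorname{LinSpan}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EC}{\mathscr{E}}
\newcommand{\MI}{\mathscr{M}}
\newcommand{\PI}{\mathscr{P}}
\newcommand{\ag}{\alpha_{g_0}}
\newcommand{\az}{\alpha_{\mathscr Z}}
\newcommand{\ai}{\alpha_{I_\Phi}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Post-Nonparametric Double Selection]{A Short Proof of the Limit Theory for Post-Nonparametric Double Selection}
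\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the convergence rates and asymptotic normality of Kozbur's Post-Nonparametric Double Selection estimator of $g_0$ in the model $\Ep[y|x,z]=g_0(x)+h_0(z)$ with high-dimensional $z$. The proof compares three nested projections and uses the fact that the first selection step never sees the outcome. It produces one expansion of the whole coefficient vector in Euclidean norm, from which both main theorems follow. Asymptotic normality, with true or estimated variance, is obtained under the original assumptions. Three other assertions in the original statements are false as printed. Each is shown to fail in an example and is proved in corrected form.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that an outcome $y$ depends on a variable of interest $x$ and on controls $z$ through
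$$\Ep[y|x,z]=g_0(x)+h_0(z),$$
and that the target is $g_0$ or a real functional $\theta_0=a(g_0)$. When the series expansion of $h_0$ has more terms than there are observations, controls must be selected, and inference must survive mistakes in that selection. Kozbur \cite{K} proposed \textit{Post-Nonparametric Double Selection} for this problem. His two main theorems give convergence rates for the estimate $\hat g$ and a Gaussian limit for $\hat\theta=a(\hat g)$. This paper gives a shorter, self-contained proof.\footnote{All numbering and all comments on \cite{K} refer to its arXiv version.}

\subsection{Literature Review for Series Estimation}
The low-dimensional theory behind \cite{K} is that of Newey \cite{N97}. The second moment bounds for Gram matrices and the treatment of nonlinear functionals below are Newey's, and are written out in full. The role of the projection's Lebesgue constant in uniform rates is explained in \cite{BCCK,CC}. Influence functions for functionals of additive projections appear in \cite{N94}. Other estimators of one component of a sparse additive model are studied, under different assumptions, in \cite{GMW,BKKS}.

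\subsection{Literature Review for Inference with Many Controls}
Double selection is due to Belloni, Chernozhukov and Hansen \cite{BCH}. So are the splitting of the regressor into a part explained by the controls and a residual, and the principle that selection errors enter only through products. Sparse eigenvalues are used to control projections onto a selected model in \cite{BC}. Cattaneo, Jansson and Newey \cite{CJN} condition on the regressors in order to handle many nonselected controls. The separation of least squares algebra from probability bounds is advocated in \cite{KBBC}. The one tail inequality used here is due to Bercu and Touati \cite{BT}. Two steps are adapted from \cite[Lemma 1, Statements 5 and 6]{K}: the use of the density condition, and the recovery of $h_0$ from the reduced form.

\subsection{Description of the Contributions}
The only earlier proof known to me is the one in \cite{K}. It has thirteen lemmas, the first two of which contain twenty-seven bounds. It also appeals to self-normalized moderate deviations, to uniform consistency of an estimate of $h_0$, and repeatedly to the proofs in \cite{N97}. The proof here has four short lemmas and uses none of these.

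The idea is to place the selected model between two others. The smaller one contains only the controls chosen in the first stage. It may be large, but it is a function of $(x_i,z_i)_{i\le n}$, so conditional variance calculations apply to it. The larger one adds the controls chosen in the reduced form and the true support. It depends on the outcome, but it has only $O(s_0)$ further columns, where $s_0$ is the sparsity level. Up to approximation error, the whole effect of omitted controls and of selecting on the outcome is one vector $\Delta$ lying in the gap between these two models. One Cauchy--Schwarz inequality disposes of $\Delta$, and the rate condition of \cite{K} says that the resulting product is $o(n^{1/2})$. The same decomposition of the residuals gives consistency of the variance estimate.\footnote{The conditioning also closes a gap. Statement 9 of \cite[Lemma 1]{K} bounds a Euclidean norm by a maximum norm without the square root of the number of selected terms. With that factor restored, the direct bound on the projected noise is proportional to $s_0K^{\ai}$, while Assumption 11.2 below contains only $s_0K^{\ai/2}$.}

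The normal limit that justifies confidence intervals is proved as stated in \cite{K}. Three other printed assertions cannot be proved as stated, because they are false. They concern the mean square rate, the bias term in the uniform rate, and the formula for the limiting variance of $n^{1/2}$-estimable functionals. Section 3.3 gives the corrections and Section 4 gives the counterexamples.

\section{Series Estimation after Selection of Controls}

Let $p^K(x)\in\mathbb R^K$ and $q^L(z)\in\mathbb R^L$ be dictionaries, and let $P$, $Q$, $Y$ stack $p^K(x_i)'$, $q^L(z_i)'$, $y_i$ over $i\le n$. Let $\Phi_K$ be a set of functions of $x$, the selection dictionary. The procedure of \cite{K} is as follows.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{itemize}
\item[1.] \textit{First stage.} Run a Lasso of $\varphi(x)$ on $q^L(z)$ for every $\varphi\in\Phi_K$. Call the union of the supports $I_{\Phi}$.
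\item[2.] \textit{Reduced form.} Run a Lasso of $y$ on $q^L(z)$. Call its support $I_{\RF}$.
\item[3.] \textit{Estimation.} Regress $Y$ on $P$ and the columns of $Q$ indexed by $\hat I=I_\Phi\cup I_{\RF}$. With $\hat\beta$ the coefficient on $P$, set $\hat g={p^K}'\hat\beta$ and $\hat\theta=a(\hat g)$.
\end{itemize}
\medskip

As in \cite[Appendix A]{K}, the penalties and loadings in Step 1 are computed from the \textit{design} $(x_i,z_i)_{i\le n}$. Write $\hat\beta_\varphi$ and $\hat\beta_y$ for the Post-Lasso coefficients, that is, the least squares refits on the individual supports in Steps 1 and 2.

For $J\subseteq\{1,\dots,L\}$ let $\PI_J$ be the orthogonal projection of $\mathbb R^n$ onto the span of the columns $Q_j$, $j\in J$. Put $\PI=\PI_{\hat I}$ and $\MI=\Id-\PI$. The residual vector is $\hat\EC=\MI(Y-P\hat\beta)$. With $\hat A$ the gradient of $b\mapsto a({p^K}'b)$ at $\hat\beta$, the variance estimate is
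$$\hat V=\hat A'\hat\Omega^{-1}\hat\Sigma\hat\Omega^{-1}\hat A,\qquad
\hat\Omega=n^{-1}P'\MI P,\qquad
\hat\Sigma=n^{-1}P'\MI\diag(\hat\EC)^2\MI P.$$

\section{Formal Analysis}

The assumptions are those of \cite{K}, with the same numbers. The dimensions $K,L\to\infty$ are nonrandom functions of $n$, and $C$ denotes constants not depending on $n$. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\|f\|_{L^2}^2=\Ep[f^2]$. The norm $|g|_d$ is the supremum over $x$ of the absolute partial derivatives of $g$ of order at most $d$. The operator $\pi$ is the $L^2$ projection onto the span of $q^L(z)$.

\subsection{Conditions on the Nonparametric Problem}

\begin{assumption}
The data are $n$ iid copies of $(y,x,z)$, where $x\in\mathscr X\subseteq\mathbb R^r$, $y=g_0(x)+h_0(z)+\eps$ and $\Ep[\eps|x,z]=0$.
\end{assumption}

\begin{assumption}
For some nonsingular $B_K$, the second moment matrix of $B_Kp^K(x)$ has eigenvalues bounded away from zero, $\sup_x\|B_Kp^K(x)\|\le\zeta_0$, and $\zeta_0^2K/n\to0$.
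\end{assumption}

\begin{assumption}
For some $d\ge0$, $\ag>0$ and $\bar g\in\Span(p^K)$, $|g_0-\bar g|_d=O(K^{-\ag})$.
\end{assumption}

Let $\zeta_d=\max_{|c|\le d}\sup_x\|\partial^cB_Kp^K(x)\|$. Both $\zeta_0$ and $\zeta_d$ depend on $K$.

\begin{assumption}
Either $a$ is linear, and $D=a$; or $\zeta_d^4K^2/n\to0$ and there is $D(g;g_1)$, linear in $g$, such that for $g_1,g_2$ in a fixed $|\cdot|_d$-neighborhood of $g_0$,
$$|a(g_2)-a(g_1)-D(g_2-g_1;g_1)|\le C|g_2-g_1|_d^2,\qquad |D(g;g_2)-D(g;g_1)|\le C|g|_d|g_2-g_1|_d,$$
and $D=D(\cdot\,;g_0)$. One of the following also holds.
\begin{itemize}
\item[1.] $|D(g)|\le C|g|_d$, and some $\breve g\in\Span(p^K)$ have $\|\breve g\|_{L^2}\to0$ and $\liminf D(\breve g)>0$.
\item[2.] $D(g)=\Ep[\psi(x)g(x)]$ with $0<\|\psi\|_{L^2}<\infty$, some $\breve g\in\Span(p^K)$ have $\|\breve g-\psi\|_{L^2}\to0$, and $\bar V=\Ep[\psi(x)^2\var(y|x,z)]\in(0,\infty)$.
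\end{itemize}
\end{assumption}

\begin{assumption}
The second moment matrix $\Omega_B$ of $B_K(p^K-\pi p^K)$ has eigenvalues bounded away from zero, and $\sup_z\|B_K\pi p^K(z)\|=O(\zeta_0)$.
\end{assumption}

\subsection{High-Dimensional, Density and Technical Conditions}

\begin{assumption}
There are $\az>0$, $s_0\ge1$, a set $S_0$ with $|S_0|\le s_0$, and vectors $\gamma$ and $\beta_\varphi$ supported on $S_0$, such that
$$\sup_z|h_0-{q^L}'\gamma|+\sup_{\varphi\in\Phi_K}\sup_z|\pi\varphi-{q^L}'\beta_\varphi|=O(L^{-\az}).$$
\end{assumption}

\begin{assumption}
For constants $\alpha_\Phi,\ai\ge0$, with probability $1-o(1)$,
\begin{itemize}
\item[1.] $\sup_{\varphi\in\Phi_K}\|Q(\beta_\varphi-\hat\beta_\varphi)\|^2\le CK^{\alpha_\Phi}s_0\log L$,
\item[2.] $\|Q(\beta_y-\hat\beta_y)\|^2\le Cs_0\log L$,
\item[3.] $|I_{\RF}|\le Cs_0$ and $|I_\Phi|\le CK^{\ai}s_0$.
\end{itemize}
If $\Phi_K$ contains $\Phi_{K,\mathrm{Span}}=\{g\in\Span(p^K):\var(g)\le1\}$, the first bound is required only over each nonrandom $K$-element subset of $\Phi_K$.
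\end{assumption}

The sparse reduced form coefficient $\beta_y$ is used but not defined in \cite{K}, where it is written $\beta_{y,L,s_0}$. Here it may be any nonrandom vector with
\begin{equation}\label{betay}
\|\pi y-{q^L}'\beta_y\|_{L^2}=O(K^{-\ag}+K^{\alpha_\rho}L^{-\az}),
\end{equation}
with $\alpha_\rho$ as in the next assumption. The proof of Lemma 3 exhibits an $s_0$-sparse vector satisfying \eqref{betay}, so the best $s_0$-sparse approximation to $\pi y$ qualifies.

\begin{assumption}
All $\varphi\in\Phi_K$ have $\var(\varphi)\le1$. For some $\alpha_\rho\ge0$, each $g\in\Phi_{K,\mathrm{Span}}$ admits a finite combination of $\varphi_j\in\Phi_K$ with
$$\Big|g-\sum_j\eta_j\varphi_j\Big|_0+L^{-\az}\|\eta\|_1\le CK^{\alpha_\rho}L^{-\az}.$$
\end{assumption}

\begin{assumption}
For some $s_\kappa$ with $s_0K^{\ai}=o(s_\kappa)$ and some $\kappa>0$, with probability $1-o(1)$, $\kappa n\|c\|^2\le\|Qc\|^2\le Cn\|c\|^2$ for all $c$ with at most $s_\kappa$ nonzero entries.
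\end{assumption}

\begin{assumption}
Uniformly in $j$ and $k$, and for some $\delta>0$,
\begin{itemize}
\item[1.] $\Ep[q_{jL}^2[B_K(p^K-\pi p^K)]_k^2]\ge1/C$,
\item[2.] $\Ep|q_{jL}|^3+(\Ep[q_{jL}^2\eps^2])^{-1}+\Ep|q_{jL}\eps|^3\le C$,
\item[3.] $\Ep[|\eps|^{4+\delta}|x,z]\le C$ and $\var(\eps|x,z)\ge1/C$.
\end{itemize}
\end{assumption}

\begin{assumption}
The following sequences tend to zero:
\begin{itemize}
\item[1.] $L^{-\az}n^{1/2}K^{1/2+\alpha_\rho}\zeta_0^2\log L$,
\item[2.] $n^{-1/2}(n^{2/(4+\delta)}+n^{1/6})\,s_0K^{1+2\alpha_\rho+\alpha_\Phi+\ai/2}\zeta_0\log(KL)$,
\item[3.] $n^{1/2}K^{-\ag}$.
\end{itemize}
\end{assumption}

The proof does not use Assumption 10.1 or the term $n^{1/6}$. From Assumption 10.2 it uses only $\Ep[q_{jL}^2]\le C$, and from Assumption 11.1 only $n^{1/2}K^{\alpha_\rho}L^{-\az}\to0$.

\subsection{Convergence Theorems}

With $w=p^K-\pi p^K$, the population counterpart of $\hat V$ is
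$$V=A'\Omega^{-1}\Sigma\Omega^{-1}A,\qquad A=(D(p_{kK}))_{k\le K},\qquad\Omega=\Ep[ww'],\qquad\Sigma=\Ep[ww'\eps^2].$$
Let $F_0$ be the distribution of $x$, and define
$$\Lambda=\sup_{0\ne g\in\Span(p^K)}\|g\|_{L^2}^2\big/\|g-\pi g\|_{L^2}^2\ \ge1 .$$

\begin{theorem}
Under Assumptions 1--3, 5--10 and 11.1--11.2,
\begin{align*}
\int(\hat g-g_0)^2dF_0&=O_p\big(\Lambda\,(n^{-1}K+K^{-2\ag})\big),\\
|\hat g-g_0|_d&=O_p\big(\zeta_d\,(n^{-1/2}K^{1/2}+K^{-\ag})\big).
\end{align*}
\end{theorem}

\begin{theorem}
Under Assumptions 1--11, with either 4.1 or 4.2, $\hat\theta=\theta_0+O_p(n^{-1/2}\zeta_d)$, $\hat V/V\to_p1$, and
$$n^{1/2}V^{-1/2}(\hat\theta-\theta_0)\to_d\N(0,1),\qquad n^{1/2}\hat V^{-1/2}(\hat\theta-\theta_0)\to_d\N(0,1).$$
Suppose also that 4.2 holds and $\Lambda=O(1)$. Then $V$ is bounded away from zero and infinity. If $\|\pi\psi\|_{L^2}\to0$, then $V\to\bar V$, so that
$$n^{1/2}(\hat\theta-\theta_0)\to_d\N(0,\bar V)\qquad\text{and}\qquad\hat V\to_p\bar V.$$
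If $\var(\eps|x,z)$ is constant, the condition $\|\pi\psi\|_{L^2}\to0$ is also necessary for $V\to\bar V$.
\end{theorem}

These statements differ from the printed ones in three places.
\begin{itemize}
\item[1.] The printed mean square rate has no factor $\Lambda$. By Assumption 5, $\Lambda=O(1)$ if the eigenvalues in Assumption 2 are also bounded above. This appears to be intended, since \cite{K} describes $B_K$ as an approximate orthogonalization. On that reading the two rates agree.
\item[2.] The printed uniform rate has $K^{-\ag}$ in place of $\zeta_dK^{-\ag}$. The version above is the rate of \cite{N97}, which \cite{K} says it matches. The two agree whenever $K^{-\ag}=O(n^{-1/2}K^{1/2})$, and in particular under Assumption 11.3.
\item[3.] The limit $\bar V$ is printed with no condition on $\Lambda$ or $\pi\psi$. It is the variance that applies when $h_0$ is known. Confidence intervals based on $\hat V$ do not depend on this formula.
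\end{itemize}

\section{Discussion of the Three Corrections}

One design shows that each correction is needed. Let $x$ be uniform on $[0,1]$, with Rademacher functions $r_1(x),r_2(x),\dots$, which are independent fair signs. Let $z_j=r_j(x)e_j$, where the $e_j$ are independent signs with means $c_j\in[0,1)$, independent of $x$. Let $\eps\sim\N(0,1)$ be independent of $(x,z)$. Take
$$h_0=0,\quad q_{jL}=z_j,\quad K=L=s_0=\lceil n^{1/100}\rceil,\quad d=0,\quad a(g)=\Ep[r_1g],\quad\Phi_K=\Phi_{K,\mathrm{Span}}.$$
Then $\psi=r_1$ and $\bar V=1$. Set all penalties to zero, so that Step 3 is least squares on all $K+L$ terms with probability $1-o(1)$.

In each example below, Assumptions 1--5 hold with $B_K=\Omega^{-1/2}$ and $\zeta_0=O(K^{3/2})$. Assumptions 6 and 8 hold with $S_0=\{1,\dots,L\}$, exact projections, $\az=100$ and $\alpha_\rho=0$. Assumption 9 follows from $\Ep\|Q'Q/n-\Id\|^2\le L^2/n$, and Assumption 10 holds with $\delta=8$ because $z_j^2=1$. For Assumption 7, let $W$ stack the vectors $\Omega^{-1/2}w_i$. The dictionaries are centered, so the supremum in 7.1 is $O_p(n^{-1}\|Q'W\|^2)=O_p(KL)$. Likewise the left side of 7.2 is $O_p(L)$. Hence Assumption 7 holds with $\alpha_\Phi=1$ and $\ai=0$, and 11.1--11.2 follow by substitution. When $g_0=0$, take $\ag=100$, which gives 11.3.

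\begin{example}[Mean square rate]
Let $g_0=0$, $p_{kK}=r_k$ and $c_j^2=1-j^{-2}$. Then $w_k=r_k-c_kz_k$ and $\Omega=\diag(k^{-2})$. Lemma 4 and Lyapunov's theorem show that the last coefficient satisfies $n^{1/2}K^{-1}\hat\beta_K\to_d\N(0,1)$. Since $\int(\hat g-g_0)^2dF_0\ge\hat\beta_K^2$, the error is not $O_p(n^{-1}K+K^{-2\ag})$.
\end{example}

\begin{example}[Uniform rate]
Let $c_j=0$, so that $z$ is independent of $x$ and $\Lambda=1$. Let $g_0=r_1$ and
$$p_{1K}=r_1+K^{-1}r_2,\qquad p_{2K}=r_2+K^{-1/2}(r_{K+1}+\dots+r_{2K}),\qquad p_{kK}=r_k\quad(k\ge3).$$
Here $\ag=1$ and $\zeta_0=O(K^{1/2})$, so the printed rate is $O_p(K^{-1})$. Solving a $2\times2$ system shows that the population regression coefficient on $p_{2K}$ is $-(2K+K^{-1})^{-1}$. The regressors have norm $O(K^{1/2})$, their sample Gram matrix has an inverse of operator norm $O_p(1)$, and the population residual has variance at most $2$. The sample coefficients are therefore within $O_p((K/n)^{1/2})$ of the population ones. The functions $r_{K+1},\dots,r_{2K}$ enter only through $p_{2K}$, so
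$$|\hat g-g_0|_0\ge K^{1/2}|\hat\beta_2|=(1/2+o_p(1))K^{-1/2}.$$
The printed rate fails, and the rate in Theorem 1 is attained.
\end{example}

\begin{example}[Limiting variance]
Let $g_0=0$, $p_{kK}=r_k$ and $c_j^2=1/2$. Then $\Lambda=2$, $\Omega=\Sigma=\Id/2$ and $A=(1,0,\dots,0)'$, so $V=2$. By Theorem 2, $n^{1/2}(\hat\theta-\theta_0)\to_d\N(0,2)$, although $\bar V=1$.
\end{example}

\section{Conclusion}

The limit theory of Post-Nonparametric Double Selection follows from one Euclidean expansion of $\hat\beta$. The first stage is handled by conditioning on the design. The remaining selection error lies in a space of dimension $O(s_0)$ and is handled by Cauchy--Schwarz.

\appendix

\section{Proofs}

\subsection{Setup and Notation}

Replace $p^K$ by $p=\Omega_B^{-1/2}B_Kp^K$, keep $\Phi_K$ as it is, and write $q=q^L$. This leaves $V$ and $\Lambda$ unchanged, and also $\hat g$ and $\hat V$ whenever $\hat\Omega$ is invertible. With $w=p-\pi p$, Assumptions 2 and 5 give
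\begin{equation}\label{norm}
\Ep[ww']=\Id,\qquad\Ep[qw']=0,\qquad\sup\|p\|+\sup\|w\|\le C\zeta_0,\qquad|p'b|_d\le C\zeta_d\|b\|.
\end{equation}
Since $K=\Ep\|w\|^2\le\Ep\|p\|^2$, both $\zeta_0$ and $\zeta_d$ are bounded away from zero. By Assumption 10.3, the eigenvalues of $\Sigma$ lie in $[1/C,C]$. Write $\bar g=p'\beta$. Assumptions 2 and 3 imply that $g_0$ is bounded, so $\|\bar g\|_{L^2}=O(1)$.

Let $m$, $W$, $\EC$ stack $\pi p(z_i)'$, $w_i'$, $\eps_i$, so that $P=m+W$. For a function $f$ of $z$, let $f(Z)=(f(z_i))_{i\le n}$. Set
$$\PI_1=\PI_{I_\Phi},\qquad\PI_2=\PI_{\hat I\cup S_0},\qquad\MI_1=\Id-\PI_1.$$
The ranges of $\PI_1$, $\PI$, $\PI_2$ increase in that order, and \textit{$\PI_1$ is a function of the design.} Given the design, the $\eps_i$ are independent and centered, with bounded variances. Finally, put
\begin{align*}
\tau&=n^{1/(4+\delta)},&\mu&=K^{\alpha_\rho+\alpha_\Phi/2}(s_0\log KL)^{1/2},&\rho_n&=K^{\alpha_\rho}L^{-\az},\\
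u_n&=\zeta_0K^{(1+\ai)/2}\mu,&v_n&=\tau^2K^{1/2}\mu,&b_n&=n^{1/2}K^{-\ag}.
\end{align*}
Assumptions 11.1 and 11.2 give
\begin{equation}\label{rates}
n^{1/2}\rho_n\to0,\qquad u_nv_n=o(n^{1/2}).
\end{equation}

\subsection{Preliminary Lemmas}

The first lemma is the independent case of \cite[Theorem 2.1]{BT}.

\begin{lemma}
Let $\xi_1,\dots,\xi_n$ be independent, centered and square integrable. Put $S=\sum_i\xi_i$ and $U=\sum_i(\xi_i^2+\Ep\xi_i^2)$. Then $\Pr(|S|\ge t,\ U\le v)\le2e^{-t^2/(2v)}$ for $t,v>0$. Consequently, for $N$ such sums with $\max U=O_p(\sigma_n^2)$,
$$\max|S|=O_p\big(\sigma_n(\log2N)^{1/2}\big).$$
The last statement also holds with independence and expectations conditional on the design.
\end{lemma}

\begin{proof}
For all real $s$, $e^{s-s^2/2}\le1+s+s^2/2$. Indeed $s-s^2/2\le\log(1+s)$ for $s\ge0$, and $e^s\le1+s+s^2/2$ for $s\le0$. Hence $\Ep e^{\lambda\xi_i-\lambda^2\xi_i^2/2}\le e^{\lambda^2\Ep\xi_i^2/2}$, and so $\Ep e^{\lambda S-\lambda^2U/2}\le1$. Apply Markov's inequality with $\lambda=\pm t/v$. For the consequence, take $v=M\sigma_n^2$ and $t=M\sigma_n(2\log2N)^{1/2}$ with $M>1$. The union bound is then $(2N)^{1-M}\le2^{1-M}$. In the conditional case, integrate this bound over the design.
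\end{proof}

\begin{lemma}
On the event in Assumption 9, for all $J\subseteq T$ with $|T|\le s_\kappa$ and all $f\in\mathbb R^n$,
$$\|(\PI_T-\PI_J)f\|\le\Big(\frac{|T\setminus J|}{\kappa n}\Big)^{1/2}\|Q'(\Id-\PI_J)f\|_\infty.$$
\end{lemma}

\begin{proof}
Write $(\PI_T-\PI_J)f=Qc$ with $c$ supported on $T$. Since $\PI_JQc=0$, and $(\Id-\PI_J)Q_j=0$ for $j\in J$,
$$\|Qc\|^2=f'(\Id-\PI_J)Qc\le|T\setminus J|^{1/2}\,\|c\|\,\|Q'(\Id-\PI_J)f\|_\infty.$$
Now use $\|c\|\le(\kappa n)^{-1/2}\|Qc\|$.
\end{proof}

\begin{lemma}
Under the assumptions of Theorem 1,
\begin{itemize}
\item[1.] $\|\PI_2W\|+\|\MI_1m\|=O_p(u_n)$,
\item[2.] $\|(\PI_2-\PI_1)\EC\|+\|\MI_1\EC\|_\infty=O_p(v_n)$,
\item[3.] $\|\MI Q\gamma\|=O_p(v_n+b_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=\hat I\cup S_0$. By Assumptions 7.3 and 9, with probability $1-o(1)$,
$$|T|\le Cs_0K^{\ai}\le s_\kappa,\qquad|T\setminus I_\Phi|\le Cs_0,\qquad\max_j\|Q_j\|^2\le Cn.$$

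\medskip\noindent\textbf{Statement 1.}
The summands of $Q_j'W_k$ are centered by \eqref{norm}. Their quantity $U$ in Lemma 1 is at most $C\zeta_0^2(\|Q_j\|^2+n\Ep q_j^2)$. Hence $\max_{j,k}|Q_j'W_k|=O_p(\zeta_0(n\log KL)^{1/2})$. Lemma 2 with $J=\emptyset$, applied to each of the $K$ columns, gives
$$\|\PI_2W\|^2=O_p(K\,s_0K^{\ai}\,\zeta_0^2\log KL)=O_p(u_n^2).$$

Next, take a nonrandom $g\in\Span(p)$ with $\|g\|_{L^2}=1$, and its approximation $\sum_j\eta_j\varphi_j$ from Assumption 8. Put $c_g=\sum_j\eta_j\beta_{\varphi_j}$. Since $\|\eta\|_1\le CK^{\alpha_\rho}$ and $\pi$ is a contraction, Assumption 6 gives $\|\pi g-q'c_g\|_{L^2}\le C\rho_n$. Also $\MI_1Q\hat\beta_{\varphi_j}=0$. On the event in Assumption 7.1, therefore,
$$\|\MI_1\pi g(Z)\|\le\|\eta\|_1\max_j\|Q(\beta_{\varphi_j}-\hat\beta_{\varphi_j})\|+\|\pi g(Z)-Qc_g\|\le C\mu+\|\pi g(Z)-Qc_g\|.$$
The last term has second moment at most $Cn\rho_n^2=o(1)$. By rescaling and Markov's inequality, any nonrandom $g_1,\dots,g_l\in\Span(p)$ with $l\le K$ satisfy
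\begin{equation}\label{dens}
\sum_{k\le l}\|\MI_1\pi g_k(Z)\|^2=O_p\Big(\mu^2\sum_{k\le l}\|g_k\|_{L^2}^2\Big).
\end{equation}
If $\Phi_K\supseteq\Phi_{K,\mathrm{Span}}$, each normalized $g_k$ serves as its own approximation, so the weaker form of Assumption 7.1 suffices. Taking $g_k=p_k$ and using $\Ep\|p\|^2\le C\zeta_0^2$ gives $\|\MI_1m\|=O_p(\zeta_0\mu)=O_p(u_n)$.

\medskip\noindent\textbf{Statement 2.}
The $n+L$ columns of $\MI_1$ and $n^{-1/2}\MI_1Q$ are functions of the design, and their largest norm is $O_p(1)$. Moreover $\|\EC\|_\infty=O_p(\tau)$, because $\Ep\|\EC\|_\infty^{4+\delta}\le Cn$. The conditional form of Lemma 1 applies with $\sigma_n=\tau$ and gives
$$\|\MI_1\EC\|_\infty+n^{-1/2}\|Q'\MI_1\EC\|_\infty=O_p\big(\tau(\log(n+L))^{1/2}\big)=O_p\big(\tau^2(\log KL)^{1/2}\big).$$
Lemma 2 with $J=I_\Phi$ then gives $\|(\PI_2-\PI_1)\EC\|=O_p(\tau^2(s_0\log KL)^{1/2})=O_p(v_n)$.

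\medskip\noindent\textbf{Statement 3.}
Since $\pi y=\pi g_0+\pi h_0$, Assumptions 3 and 6 give
$$\|\pi y-\pi\bar g-q'\gamma\|_{L^2}=O(K^{-\ag}+\rho_n).$$
(In particular $\gamma+c_{\bar g}$, with $c_{\bar g}$ defined by rescaling, is $s_0$-sparse and satisfies \eqref{betay}.) By \eqref{betay} and Markov's inequality, $Q\gamma$ is within $O_p(b_n+n^{1/2}\rho_n)$ of $Q\beta_y-\pi\bar g(Z)$. Since $\MI Q\hat\beta_y=0$, Assumption 7.2 and \eqref{dens} give
$$\|\MI(Q\beta_y-\pi\bar g(Z))\|\le\|Q(\beta_y-\hat\beta_y)\|+\|\MI_1\pi\bar g(Z)\|=O_p(\mu).\qedhere$$
\end{proof}

\begin{lemma}
Under the assumptions of Theorem 1,
\begin{itemize}
\item[1.] $\|\hat\Omega-\Id\|_{\op}=o_p(K^{-1/2})$,
\item[2.] $\|n^{1/2}(\hat\beta-\beta)-n^{-1/2}W'\EC\|=o_p(1)+O_p(b_n)$, and $\|n^{-1/2}W'\EC\|=O_p(K^{1/2})$,
\item[3.] $\|\hat\Sigma-\Sigma\|_{\op}=o_p(1)$, provided that $b_n\to0$.
\end{itemize}
\end{lemma}

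\begin{proof}
Statements 1 and 3 both use the inequality
\begin{equation}\label{gram}
\|G'G-G_0'G_0\|_{\op}\le\|G-G_0\|\,(2\|G_0\|_{\op}+\|G-G_0\|).
\end{equation}

\medskip\noindent\textbf{Statement 1.}
Write $\MI P-W=\MI m-\PI W$ and $\MI_1P-W=\MI_1m-\PI_1W$. Because the projections are nested, Lemma 3.1 gives
\begin{equation}\label{close}
\|\MI P-W\|+\|\MI_1P-W\|=O_p(u_n).
\end{equation}
Also $\Ep\|W'W/n-\Id\|^2\le\Ep\|w\|^4/n\le C\zeta_0^2K/n\le Cu_n^2/n$. Hence $\|W\|_{\op}$ and $\|\MI P\|_{\op}$ are $O_p(n^{1/2})$. By \eqref{gram} and \eqref{rates},
$$\|\hat\Omega-\Id\|_{\op}=O_p(n^{-1/2}u_n)=o_p(1/v_n)=o_p(K^{-1/2}).$$

\medskip\noindent\textbf{Statement 2.}
Write $Y-P\beta=Q\gamma+\EC+R$. Assumptions 3 and 6 give $\|R\|=O(b_n)+o(1)$. Then
\begin{equation}\label{key}
\MI(Y-P\beta)=\MI_1\EC+\Delta+\MI R,\qquad\Delta=\MI Q\gamma-(\PI-\PI_1)\EC.
\end{equation}
By Lemma 3, $\|\Delta\|=O_p(v_n+b_n)$. Both terms of $\Delta$ lie in the range of $\PI_2$ and are orthogonal to the range of $\PI_1$. Thus $\Delta=\PI_2\Delta=\MI_1\Delta$, and
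$$\|P'\Delta\|=\|W'\PI_2\Delta+m'\MI_1\Delta\|\le(\|\PI_2W\|+\|\MI_1m\|)\,\|\Delta\|=O_p(u_n(v_n+b_n)).$$
Multiplying \eqref{key} by $P'$ and using the normal equations $n\hat\Omega\hat\beta=P'\MI Y$ gives
$$n\hat\Omega(\hat\beta-\beta)=W'\EC+(\MI_1P-W)'\EC+P'\Delta+(\MI P)'R.$$
The matrix $\MI_1P-W$ is a function of the design. The second term therefore has conditional second moment at most $C\|\MI_1P-W\|^2$, and is $O_p(u_n)$ by \eqref{close}. The fourth term is $O_p(n^{1/2})\|R\|$. By \eqref{rates},
$$\|n^{1/2}\hat\Omega(\hat\beta-\beta)-n^{-1/2}W'\EC\|=o_p(1)+O_p(b_n).$$
Finally $\Ep\|n^{-1/2}W'\EC\|^2=\operatorname{tr}\Sigma\le CK$, and $\|\hat\Omega^{-1}-\Id\|_{\op}=o_p(K^{-1/2})$ by Statement 1. Multiplying by $\hat\Omega^{-1}$ proves the claim.

\medskip\noindent\textbf{Statement 3.}
By \eqref{key}, $\hat\EC-\MI_1\EC=\Delta+\MI R-\MI P(\hat\beta-\beta)$. When $b_n\to0$, this has norm $O_p(v_n+K^{1/2})=O_p(v_n)$. Also $\|\PI_1\EC\|^2$ has conditional mean at most $C|I_\Phi|$. With Lemma 3.2, it follows that
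$$\|\hat\EC\|_\infty=O_p(v_n),\qquad\|\hat\EC-\EC\|=O_p\big(v_n+(s_0K^{\ai})^{1/2}\big).$$
Let $G=\diag(\hat\EC)\MI P$ and $G_0=\diag(\EC)W$, so that $\hat\Sigma=G'G/n$. Then
$$\|G-G_0\|\le\|\hat\EC\|_\infty\|\MI P-W\|+C\zeta_0\|\hat\EC-\EC\|=O_p(u_nv_n)=o_p(n^{1/2}).$$
Moreover $\Ep\|G_0'G_0/n-\Sigma\|^2\le\Ep[\|w\|^4\eps^4]/n\le C\zeta_0^2K/n\to0$. In particular $\|G_0\|_{\op}=O_p(n^{1/2})$, and \eqref{gram} completes the proof.
\end{proof}

\subsection{Proof of Theorem 1}

Lemma 4.2 gives $\|\hat\beta-\beta\|=O_p(n^{-1/2}K^{1/2}+K^{-\ag})$. For every $b$, $\|p'b\|_{L^2}^2\le\Lambda\|w'b\|_{L^2}^2=\Lambda\|b\|^2$ and $|p'b|_d\le C\zeta_d\|b\|$. Apply these bounds and Assumption 3 to $\hat g-g_0=p'(\hat\beta-\beta)+(\bar g-g_0)$. \qed

\subsection{Proof of Theorem 2}

Now $b_n\to0$, and $V=A'\Sigma A$ lies between constant multiples of $\|A\|^2$.

\medskip\noindent\textbf{Size of $A$.}
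For $g=p'b$, $\|b\|=\|g-\pi g\|_{L^2}\le\|g\|_{L^2}$, so $|D(g)|=|A'b|\le\|A\|\,\|g\|_{L^2}$. Taking $g=\breve g$ shows that $\liminf\|A\|>0$ under either 4.1 or 4.2. In both cases $|D(g)|\le C|g|_d$. Hence $\|A\|^2=D(p'A)\le C\zeta_d\|A\|$, and $V=O(\zeta_d^2)$.

\medskip\noindent\textbf{Linearization.}
Theorem 1 gives $|\hat g-g_0|_d=O_p(\zeta_d(K/n)^{1/2})$. If $a$ is nonlinear, this is $o_p(1)$, and Assumption 4 gives $\hat A_k=D(p_k;\hat g)$ with probability $1-o(1)$. It also gives
\begin{align*}
n^{1/2}|a(\hat g)-a(g_0)-D(\hat g-g_0)|&=O_p(n^{-1/2}\zeta_d^2K)=o_p(1),\\
\|\hat A-A\|=\sup_{\|b\|=1}|D(p'b;\hat g)-D(p'b)|&=O_p(n^{-1/2}\zeta_d^2K^{1/2})=o_p(1).
\end{align*}
If $a$ is linear, both left sides vanish. Since $n^{1/2}D(\bar g-g_0)=O(b_n)$, Lemma 4.2 yields
$$n^{1/2}(\hat\theta-\theta_0)=n^{-1/2}\sum_{i=1}^nA'w_i\eps_i+o_p(\|A\|).$$

\medskip\noindent\textbf{Normal limit.}
The summands are iid and centered with variance $V$, and
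$$\frac{\Ep(A'w\eps)^4}{nV^2}\le\frac{C\zeta_0^2\|A\|^4}{nV^2}\le\frac{C\zeta_0^2}{n}\to0.$$
Lyapunov's theorem gives $n^{1/2}V^{-1/2}(\hat\theta-\theta_0)\to_d\N(0,1)$, and so $\hat\theta-\theta_0=O_p(n^{-1/2}\zeta_d)$. By Lemma 4.1, $\|\hat\Omega^{-1}\hat A-A\|=o_p(\|A\|)$. With Lemma 4.3 this gives $\hat V=V+o_p(\|A\|^2)$. Thus $\hat V/V\to_p1$, and the studentized limit follows.

\medskip\noindent\textbf{The limit of $V$.}
Assume 4.2 and $\Lambda=O(1)$. Then $\|A\|^2=\Ep[\psi\,p'A]\le\|\psi\|_{L^2}\Lambda^{1/2}\|A\|$, so $\|A\|$ and $V$ are bounded. Put $\psi_n=A'w$. Then $\|\psi_n\|_{L^2}=\|A\|$, $\pi\psi_n=0$ and $V=\Ep[\psi_n^2\eps^2]$. Since $\Ep[wp']=\Id$,
\begin{equation}\label{riesz}
\Ep[\psi_n(g+h)]=D(g)\qquad\text{for }g\in\Span(p),\ h\in\Span(q).
\end{equation}
Taking $g=\breve g$ and $h=0$ gives $\Ep[\psi_n\psi]\to\Ep\psi^2$. Also $\|A\|^2=\Ep[\psi\,p'A]=\Ep[\psi\psi_n]+\Ep[(\pi\psi)\,p'A]$. Therefore
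$$\|\psi_n-\psi\|_{L^2}^2=\|A\|^2-\Ep\psi^2+o(1)=\Ep[(\pi\psi)\,p'A]+o(1).$$
If $\|\pi\psi\|_{L^2}\to0$, the right side tends to zero because $\|p'A\|_{L^2}$ is bounded. As $\var(\eps|x,z)$ is bounded, $V\to\bar V$ follows. Conversely, if $\var(\eps|x,z)$ is constant and $V\to\bar V$, then $\|A\|^2\to\Ep\psi^2$. The display then gives $\|\pi\psi\|_{L^2}=\|\pi(\psi-\psi_n)\|_{L^2}\to0$. \qed

\begin{remark}
In the setting of the last step, suppose that the spans of $p^K$ and $q^L$ increase with $n$. For $n<n'$, \eqref{riesz} gives $\|\psi_{n'}-\psi_n\|_{L^2}^2=\|\psi_{n'}\|_{L^2}^2-\|\psi_n\|_{L^2}^2$. The norms are increasing and bounded, so $\psi_n$ has an $L^2$ limit $\psi_*(x,z)$. The conclusions printed in \cite{K} for this case then hold with $\Ep[\psi_*^2\eps^2]$ in place of $\bar V$, with no condition on $\pi\psi$.
\end{remark}

\end{document}
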